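\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Rad}{\mathfrak{Rad}}
\newcommand{\bRad}{\overline{\mathfrak{Rad}}}
\newcommand{\fRad}{\overline{\mathfrak{Rad}}{}^{\circ}}
\newcommand{\URad}{\overline{\mathfrak{URad}}}
\newcommand{\Fat}{\mathcal{F}}
\newcommand{\bFat}{\overline{\mathcal{F}}}
\newcommand{\SD}{\mathcal{SD}}
\newcommand{\Str}{\mathcal{S}}
\DeclareMathOperator{\sys}{sys}

\title[Radial slit configurations and admissible fat graphs]{A homeomorphism between radial slit configurations and admissible fat graphs}
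\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an explicit, piecewise rational homeomorphism from B\"odigheimer's space of radial slit configurations to Godin's space of admissible metric fat graphs. It replaces the zigzag of homotopy equivalences of Egas Santander and Kupers, and extends over degenerate configurations to their identification of the unilevel harmonic compactification with Sullivan diagrams. The projections of the two models to Sullivan diagrams can be matched up to an arbitrarily small error, but never exactly. We also prove the conjecture of Drummond-Cole, Poirier and Rounds that their space of string diagrams is homotopy equivalent to moduli space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give a formula which turns a radial slit configuration into a metric fat graph, and prove that it defines a homeomorphism. We first recall the moduli space that these objects describe. We then list the models involved and state our main result, Theorem \ref{thm:main}. Two applications follow.

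\subsection{The moduli space of cobordisms}
Fix integers $h,n,m\geq 1$. We consider oriented two-dimensional cobordisms of Euler characteristic $-h$ with $n$ incoming and $m$ outgoing boundary circles. These circles are ordered and each carries a marked point. Every component must have boundary of both kinds, and a connected cobordism of genus $g$ has $h=2g-2+n+m$. The moduli space of conformal structures on such cobordisms has the homotopy type of $\bigsqcup_S B\mathrm{Diff}(S,\partial S)$, with one term for each topological type $S$. We drop $h,n,m$ from the notation. All of our maps preserve the topological type.

\subsection{Combinatorial models and their comparison}
The following spaces are defined in Sections \ref{sec:slits} and \ref{sec:graphs}.
\begin{description}
\item[Radial slit configurations $\Rad$] B\"odigheimer's model \cite{Bod}. A point consists of $h$ pairs of slits on $n$ annuli, and each pair has a height in $(0,\infty)$.
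\item[The harmonic compactification $\bRad$] Here degenerate configurations and heights in $[0,\infty]$ are allowed. We write $\fRad$ for the part where all heights are finite, and $\URad$ for the unilevel part where they are all zero. Both $\bRad$ and $\fRad$ deformation retract onto $\URad$.
\item[Admissible metric fat graphs $\Fat$] Godin's model \cite{God}, in which the incoming boundary cycles are disjoint embedded circles of length one. The other edges are called inner, and we put no upper bound on their lengths.
\item[Possibly degenerate fat graphs $\bFat$] Here any set of inner edges may have length zero.
\item[Sullivan diagrams $\SD$] The subspace of $\bFat$ where all inner edges have length zero. Setting these lengths to zero gives a deformation retraction $q\colon\bFat\to\SD$.
\end{description}

Egas Santander and Kupers \cite[Theorem 1.1]{EK} found a cellular homeomorphism $\URad\cong\SD$, and hence a map $p\colon\bRad\to\SD$ which forgets heights. They also connected $\Rad$ to the space of admissible metric fat graphs by a zigzag of homotopy equivalences over $\SD$. The zigzag arises because the critical graph of a configuration does not depend continuously on it. We replace the zigzag by one homeomorphism.

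\begin{theorem}\label{thm:main}
There is an explicit continuous map $\Phi\colon\fRad\to\bFat$, which restricts to a commutative diagram
\[\begin{tikzcd}
\Rad \rar[hook] \dar{\cong} & \fRad \dar{\Phi}[swap]{\simeq} & \URad \lar[hook'] \dar{\cong}\\
\Fat \rar[hook] & \bFat & \SD \lar[hook']
\end{tikzcd}\]
with the following properties.
\begin{enumerate}[(i)]
\item The left map is a homeomorphism. It is piecewise rational, and commutes with relabeling the boundary circles and with rotating their marked points.
\item The middle map is a homotopy equivalence, and the right map is the cellular homeomorphism of \cite{EK}. In particular $q\circ\Phi\simeq p$ on $\Rad$.
\item For every metric $d$ on $\SD$ and every $\varepsilon>0$, the left map is isotopic to a homeomorphism $\Psi$ with $d(q\Psi(L),p(L))<\varepsilon$ for all $L\in\Rad$.
\item There is no continuous map $f\colon\Rad\to\Fat$ with $q\circ f=p$.
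\end{enumerate}
\end{theorem}

Thus (iii) is the best possible compatibility with the projections to $\SD$.

To construct $\Phi$, we move down through the level sets of a slit surface. Each pair of slits creates two zippers. They close up the level circles as they descend, and merge when they meet, and the closed-up part is the fat graph. Their speeds are chosen so that all level circles shrink by the same factor. This keeps circles from disappearing, and allows the process to be run backwards from the graph alone.

\begin{remark}
Ribbon graphs \cite{Str,Pen,BE} and slit surfaces \cite{GW,Bod,GR} both parametrize decorated moduli spaces, by uniformization theorems. Composing these theorems gives homeomorphisms between suitable variants of the two models, but only through transcendental constructions. What is new in Theorem \ref{thm:main} is the combinatorial formula and its behavior on the compactifications.
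\end{remark}

\begin{remark}
The closest precedent for zipping is the family of partially folded graphs in \cite[Section 4.2]{EK}, where all choices of folding are retained. Folding goes back to Stallings \cite{Sta}, and our inverse resembles the splitting of graphs of Hatcher and Vogtmann \cite{HV}. The description of slit surfaces by permutations is due to B\"odigheimer; see also \cite{ABE}.
\end{remark}

\begin{remark}
The middle map is not injective in general, as it forgets the heights of slits that reconnect circles of length zero. We do not address compatibility with the gluing of cobordisms.
\end{remark}

\subsection{Applications}
\subsubsection{Piecewise linear structures}
The cell decompositions make $\Rad$ and $\Fat$ into polyhedra. Shiota and Yokoi \cite{SY} proved that two polyhedra are PL homeomorphic if there is a homeomorphism between them whose graph is locally subanalytic. Part (i) of Theorem \ref{thm:main} therefore implies:

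\begin{corollary}
The polyhedra $\Rad$ and $\Fat$ are PL homeomorphic.
\end{corollary}

Part (i) also deduces from B\"odigheimer's theorem that $\Fat$ is a model for moduli space \cite{God,Ega}, without using Strebel differentials or arc complexes.

\subsubsection{String diagrams}
Drummond-Cole, Poirier and Rounds \cite{DPR} parametrize chain-level string topology operations by a compact space $\Str$ of string diagrams. Their Conjecture A says that it has the homotopy type of moduli space, and \cite[Remark 1.5]{EK} leaves open whether its inclusion into fat graphs is a homotopy equivalence. We settle both questions.

\begin{theorem}\label{thm:string}
The space $\Str$ of unoriented string diagrams embeds in $\Fat$, and the embedding is a homotopy equivalence. Hence $\Str\simeq\Rad$ is a model for moduli space. Moreover, $q\colon\Str\to\SD$ is a quotient map.
\end{theorem}

The last sentence answers the question of continuity raised in \cite[Introduction]{BES}. It also gives Conjecture B of \cite{DPR} if two string diagrams are declared equivalent when they define the same Sullivan diagram. That paper does not specify its equivalence relation, and we claim nothing about other choices.

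\subsection{Outline of paper}
Sections \ref{sec:slits} and \ref{sec:graphs} describe the two models in the form that we need. In Section \ref{sec:zip} we construct $\Phi$ and prove part (i) of Theorem \ref{thm:main}. The remaining parts are proven in Section \ref{sec:compare}, and Theorem \ref{thm:string} in Section \ref{sec:string}.

\section{Radial slit configurations and their level sets}\label{sec:slits}

\subsection{The definition}
We describe a configuration by its level sets. Slits on the same radial segment will be distinct points separated by an interval of length zero.

A \emph{circle system} $C$ is a closed oriented $1$-manifold with a finite measure without atoms, called length. Intervals and whole circles may have length zero. Collapsing these gives a union $|C|$ of metric circles and points, and the image in $|C|$ of a point of $C$ is its \emph{position}. For distinct $P,Q\in C$, the system $C^{PQ}$ is obtained by cutting at $P$ and $Q$ and gluing the interval arriving at each to the interval leaving the other. Each of the two gluing points is named after the interval leaving it.

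\begin{definition}
Let $C_0$ consist of $n$ ordered circles of length one, each with a base point. A \emph{preconfiguration} $L$ consists of further distinct points $P_1,Q_1,\dots,P_h,Q_h,O_1,\dots,O_m$ of $C_0$ and \emph{heights} $0\leq y_1\leq\dots\leq y_h\leq\infty$. We set $C_j=C_{j-1}^{P_jQ_j}$, and require that $C_h$ has $m$ circles, each containing one $O_i$.
\end{definition}

All these points, including the base points, are called \emph{marks}. We only record their cyclic orders and the lengths between them. Preconfigurations thus form a finite disjoint union of products of simplices, which we call cells.

\begin{definition}
The space $\bRad$ is the quotient of the space of preconfigurations by the following moves.
\begin{description}
\item[Relabeling] Exchange $P_j$ and $Q_j$, or exchange the $j$th and $(j+1)$st pairs if $y_j=y_{j+1}$.
\item[Jumps] Let $x\in\{P_j,Q_j\}$, or let $x=O_i$ and $j=h+1$. Let $x'$ be a base point or a member of a pair of index less than $j$. If $x$ and $x'$ are consecutive marks of $C_{j-1}$ bounding an interval of length zero, exchange their order in $C_{j-1}$.
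\end{description}
\end{definition}

This is the harmonic compactification of \cite{Bod} and \cite[Section 2.1]{EK}. A slit whose endpoint has modulus $\rho\in[\frac1{2\pi},R]$ there has height $(\rho-\frac1{2\pi})/(R-\rho)$ here. Seen in $C_0$, our jumps are the jumps of slits and of parametrization points, together with crossing the positive real axis. In \cite{EK} the unilevel subspace is placed at height $\infty$; we use the isomorphic copy at height $0$. For $s\geq0$ and $L\in\fRad$, we write $s\cdot L$ for the result of multiplying all heights by $s$.

\subsection{Non-degenerate configurations}
Let $D$ be a closed oriented metric $1$-manifold, and let $\pi$ be a permutation of $D$ moving finitely many points. We obtain $D^\pi$ by cutting at these points and gluing the interval arriving at $z$ to the interval leaving $\pi(z)$. Let $\|\pi\|$ be the sum of $k-1$ over the cycles of $\pi$, where $k$ is the length of the cycle.

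The open subspace $\Rad\subset\fRad$ consists of the configurations which glue to a non-degenerate surface. We use two results about it from \cite{Bod}, recalled in \cite[Proposition 2.8 and Theorem 2.20]{EK}.

\begin{proposition}[B\"odigheimer]\label{prop:bod}\
\begin{enumerate}[(i)]
\item If $L\in\fRad$ is degenerate, then $y_1=0$, or $L$ has a representative in which some $C_j$ has a circle of length zero.
\item Points of $\Rad$ correspond bijectively to the following \emph{level data}: heights $0<t_1<\dots<t_s<\infty$; permutations $\pi_i\neq1$ of $D_{i-1}$, where $D_0=|C_0|$ and $D_i=D_{i-1}^{\pi_i}$, such that $\sum\|\pi_i\|=h$ and $D_s$ has $m$ circles; and an ordering of these $m$ circles, with a point on each.
\end{enumerate}
\end{proposition}

In (i), the circle of length zero is the interval between a pair of ``squeezed'' slits. Part (ii) restates that a configuration is determined by its surface with its harmonic height function. The $t_i$ are the critical values, the $D_i$ are the regular level sets, and the non-trivial cycles of the $\pi_i$ are the critical points.

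Given level data, we get a \emph{standard} representative as follows. Replace each cycle $(z_1\,\dots\,z_k)$ of $\pi_i$ by $k-1$ consecutive pairs of height $t_i$. Their points $P$ lie, in order, at position $z_1$, and their points $Q$ lie at $z_2,\dots,z_k$.

\section{Admissible fat graphs and Sullivan diagrams}\label{sec:graphs}

\subsection{The definition}
A fat graph is a finite graph with a cyclic order of the half-edges at each vertex. The sides of its edges and the corners at its vertices assemble into boundary cycles. We allow bivalent vertices, but no univalent ones. In place of the leaves of \cite{God,EK} we use \emph{marked points}, which are points on the boundary cycles.

\begin{definition}
An \emph{admissible graph} is a fat graph with edge lengths in $[0,\infty)$ and a choice of \emph{incoming} boundary cycles. These must be disjoint embedded circles, and every component must contain one. Their edges are called \emph{admissible}, the other edges \emph{inner}, and the other boundary cycles \emph{outgoing}.

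\emph{Equivalence} is generated by isomorphisms, by erasing a bivalent vertex (adding the two lengths), and by collapsing a non-loop edge of length zero when the result is admissible. Marked points are carried along. A graph is \emph{non-degenerate} if its edges of length zero form a forest whose collapse is admissible.
\end{definition}

Non-degeneracy is invariant under equivalence. A non-degenerate class has a representative with positive lengths, unique up to bivalent vertices. Marked points can move freely along edges of length zero.

\begin{definition}
Let $\bFat$ be the set of classes of admissible graphs of Euler characteristic $-h$, with $n$ ordered incoming cycles of length one, $m$ ordered outgoing cycles, and a marked point on each. Let $\Fat$ consist of the non-degenerate classes, and $\SD$ of the classes whose inner edges all have length zero.
\end{definition}

Make the marked points into vertices and erase all other bivalent vertices. Finitely many combinatorial graphs $G$ then occur, and none has a non-trivial automorphism. The length functions on $G$ form a closed convex cell, and $\bFat$ has the quotient topology from the union of these cells. The equivalence relation is a finite union of linear identifications between closed faces. So the quotient map is closed with finite fibers, and $\bFat$ is metrizable. The subspace $\Fat$ is open and $\SD$ is compact.

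Let $\ell(\Gamma)$ be the total length of the inner edges, and let $s\cdot\Gamma$ be the result of multiplying their lengths by $s$, so that $q(\Gamma)=0\cdot\Gamma$. Let $\sys(\Gamma)$ be the least length of a closed path which is not null-homotopic. Both $\ell$ and $\sys$ are continuous, and $\sys>0$ on $\Fat$.

\subsection{Relationships}
In \cite{EK} inner edges have length at most one. Applying $\lambda\mapsto\lambda/(1+\lambda)$ to their lengths identifies $\Fat$ with the part of that space where they are shorter than one. Halving lengths shows that the inclusion of this part is a homotopy equivalence over $\SD$.

A slide is a collapse of an inner edge followed by an expansion, so the fibers of $q|_{\Fat}$ are the classes under slides and changes of inner lengths. The compact set of graphs whose inner edges have length one already maps onto $\SD$. Hence $q|_\Fat$ is a quotient map, and our $\SD$ agrees with that of \cite{EK}.

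For a preconfiguration $L$, let $p(L)\in\SD$ be obtained from $C_0$ by joining each $P_j$ to $Q_j$ by an inner edge of length zero, with marked points at the base points and the $O_i$. By \cite[Proposition 5.1]{EK}, the map $p\colon\bRad\to\SD$ restricts to a cellular homeomorphism on $\URad$.

\section{The zipping homeomorphism}\label{sec:zip}

In this section we define $\Phi$ as a composite of two kinds of operations on graphs. We prove that it is continuous, and then invert it on $\Fat$.

\subsection{Reconnecting and zipping}

\begin{definition}
A \emph{state} over a circle system $C$ is a class of admissible graphs with ordered and marked outgoing cycles, together with an oriented isometric identification of the incoming cycles with the circles of $C$, after collapsing intervals of length zero on both sides.

A \emph{tip} is a vertex of an incoming cycle at which an inner edge ends. A circle without tips is \emph{bare}. For a state $\Gamma$ and $y\geq0$, we write $\Gamma(y)$ for the graph obtained by multiplying the lengths of the admissible edges by $1+y$.
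\end{definition}

Any finite set of points of $C$ can be realized by new bivalent vertices of a state, in the cyclic order given by $C$. Two realizations differ by moving these vertices past other vertices along edges of length zero.

\begin{definition}[Reconnecting]
Let $\Gamma$ be a state over $C^{PQ}$. Realize the two gluing points by bivalent vertices, and cut and reglue the incoming cycles there so as to recover $C$. Then join $P$ to $Q$ by an inner edge of length zero, the \emph{chord}. The result is a state $R_{PQ}\Gamma$ over $C$.
\end{definition}

The outgoing cycles are unchanged, apart from the two sides of the chord. The Euler characteristic drops by one.

To see that $R_{PQ}$ is well defined, move a gluing point past a vertex $v$ at distance zero. In $R_{PQ}\Gamma$, this moves whatever is attached at $v$ from one end of a side of the chord to the other end. Both graphs are collapses of the graph in which it is attached to the middle of that side, so they are equivalent. Every collapse can be carried out away from the gluing points, and then it commutes with $R_{PQ}$. It is also clear that reconnections at disjoint pairs of points commute.

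\begin{definition}[Zipping]
For $0\leq y\leq y'<\infty$ we define an operation $Z_y^{y'}$ on states over $C$. It does nothing on bare circles or on circles of length zero. On any other circle, of length $c$, first collapse the edges of length zero. The tips then have distinct positions, which we lift to real numbers $x_1<\dots<x_k<x_{k+1}=x_1+c$.

In the graph $\Gamma(y')$, fold together at each tip the initial segments of length
\[\sigma=\frac{c\,(y'-y)}{2k}\]
of the two arcs of the incoming cycle that meet there. This creates an inner edge of length $\sigma$, the \emph{stem}, whose lower end is the new tip. Divide the lengths of the admissible edges by $1+y$, and give the new tips the positions
\begin{equation}\label{eq:pos}
x_i(y)=a_i+\frac{1+y'}{1+y}\,(x_i-a_i).
\end{equation}
Here $a_1,\dots,a_k$ have the same mean as $x_1,\dots,x_k$, and $a_{i+1}-a_i=c/k$.
\end{definition}

Formula \eqref{eq:pos} does not depend on the lifts. It is consistent with the folding, because
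\begin{equation}\label{eq:arc}
(1+y)\big(x_{i+1}(y)-x_i(y)\big)=(1+y')(x_{i+1}-x_i)-2\sigma .
\end{equation}
The definition applies as long as these numbers are non-negative. When some of them reach zero, we collapse the corresponding arcs and continue with fewer tips. They never all vanish, since their sum is $(1+y)c$. Thus $[y,y']$ is divided into finitely many \emph{stages}, inside which no arc of any circle vanishes.

Zipping is well defined on classes. A collapse on a circle of positive length is absorbed by the first step. Any other collapse preserves the positions of the tips and commutes with folding. The $a_i$ are constant during a stage, so
\[Z_y^{y'}Z_{y'}^{y''}=Z_y^{y''},\qquad Z_y^y=\mathrm{id}.\]

We record three further properties.
\begin{enumerate}[(Z1)]
\item Folding is a homotopy equivalence which does not increase lengths. It identifies the outgoing cycles of $\Gamma(y')$ and $(Z_y^{y'}\Gamma)(y)$ isometrically, except that bare circles shrink. We use this to carry the marked points along.
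\item A circle of length $c$ which is not bare contributes inner edges of total length $c(y'-y)/2$.
\item During a stage, the position of each point of the circle changes by at most $2c(y'-y)$. Here a point folded into a stem is given the position of its tip.
\end{enumerate}
For (Z3), the numbers $x_i(y)-a_i$ have mean zero and differ pairwise by at most $c$. Therefore $x_i(y)-x_i=(x_i(y)-a_i)(y'-y)/(1+y')$ has absolute value at most $c(y'-y)$. The distance of any other point from the preceding tip also changes by at most $c(y'-y)$.

\subsection{The map $\Phi$}

\begin{definition}
Let $L$ be a preconfiguration with finite heights, and write $R_j=R_{P_jQ_j}$. Let $B$ be the state over $C_h$ consisting of bare circles, marked at $O_1,\dots,O_m$. We set
\[\Phi(L)=Z_0^{y_1}R_1\,Z_{y_1}^{y_2}R_2\cdots Z_{y_{h-1}}^{y_h}R_h\,B .\]
This is a state over $C_0$. Marking its incoming cycles at the base points makes it an element of $\bFat$.
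\end{definition}

\begin{example}
Let $h=n=1$ and $m=2$. Suppose that $P_1,Q_1$ have height $y$ and cut the circle into arcs of lengths $w\leq1-w$, and put $A=w(1+y)$. If $A\geq y/2$, then $\Phi(L)$ has one inner edge, of length $y/2$, whose ends are $A-y/2$ apart. If $A<y/2$, the two tips merge, and we get a loop of length $A$ on a stem of length $y/2-A$. Every such loop and stem occurs for exactly one pair $(w,y)$.
\end{example}

\begin{proposition}\label{prop:cont}
The construction defines a continuous, piecewise rational map $\Phi\colon\fRad\to\bFat$.
\end{proposition}

The proof needs a notion of convergence for states. Let $L_\nu$ be preconfigurations in one cell, whose lengths converge to those of $L$. We say that states $\Gamma_\nu$ over $C_j(L_\nu)$ \emph{tend to} a state $\Gamma$ over $C_j(L)$ if every subsequence has a further subsequence with the following property. It is represented on one combinatorial graph, having all marks and marked points among its vertices, and the lengths converge to those of a representative of $\Gamma$.

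\begin{lemma}\label{lem:limit}
Suppose that $\Gamma_\nu$ tends to $\Gamma$, and let $0\leq y_\nu\leq y_\nu'<\infty$.
\begin{enumerate}[(i)]
\item $R_j\Gamma_\nu$ tends to $R_j\Gamma$.
\item If $y_\nu\to y$ and $y'_\nu\to y'<\infty$, then $Z_{y_\nu}^{y'_\nu}\Gamma_\nu$ tends to $Z_y^{y'}\Gamma$.
\item If the inner length added by $Z_{y_\nu}^{y'_\nu}$ tends to zero, then $Z_{y_\nu}^{y'_\nu}\Gamma_\nu$ tends to $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $R_j$ only adds edges of length zero.

For the other parts, the number of stages is bounded in terms of the number of tips. Pass to a subsequence on which it is constant, the graphs at both ends of each stage have constant combinatorial type, and their lengths converge. In (ii) we also arrange that the heights separating the stages converge. It is then enough to treat one stage. Consider a circle with $k\geq1$ tips and length $c_\nu\to c$.

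Suppose first that $c_\nu(y'_\nu-y_\nu)\to0$; by (Z2) this is always the case in (iii). Then the lengths of the stems tend to zero, and by (Z3) so do all changes of position. In the limit, the stage only inserts stems of length zero and moves marks and marked points past other vertices along edges of length zero. These are equivalences. This proves (iii). It is also the required conclusion in (ii), because here $c=0$ or $y=y'$.

Otherwise we are in (ii), with $c>0$ and $y<y'$. The left side of \eqref{eq:arc} is non-negative, so in the limit
\[(1+y')(x_{i+1}-x_i)\geq c(y'-y)/k>0.\]
Hence the circle has exactly $k$ distinct tip positions in $\Gamma$ as well. The formulas for the stage then converge to the formulas defining $Z_y^{y'}\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cont}]
Invariance under relabeling follows from $Z_y^y=\mathrm{id}$ and the fact that reconnections commute.

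Consider a jump of $x$ over $x'$ in $C_{j-1}$. Once $x'$ is forgotten, the two preconfigurations have the same systems $C_{j-1},\dots,C_h$. The construction does not use $x'$ until it has produced a state over $C_{j-1}$, so this state is the same for both. Once $x$ is forgotten instead, they have the same systems $C_0,\dots,C_{j-1}$, and the rest of the construction does not use $x$. Since $x$ and $x'$ have the same position, the two identifications of $|C_{j-1}|$ agree. So the results are equal.

By parts (i) and (ii) of Lemma \ref{lem:limit}, $\Phi$ is continuous on the finite-height part of each cell, and hence on $\fRad$.

Finally, fix the combinatorial types of all graphs occurring in the construction. There are finitely many possibilities, each described by semialgebraic conditions. By \eqref{eq:pos} and \eqref{eq:arc}, for each of them the heights at which stages end and the lengths of all edges are rational functions of the lengths and heights of $L$.
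\end{proof}

Let $c_i$ be the length of the $i$th circle of $C_h$. Let $\eta_i$ be the largest $y_j$ such that this circle contains $P_j$ or $Q_j$, with $\eta_i=0$ if there is none. Put
\[r(L)=\tfrac12\textstyle\sum_i c_i\eta_i .\]

\begin{lemma}\label{lem:props}
Let $L\in\fRad$.
\begin{enumerate}[(i)]
\item We have $\ell(\Phi(L))=r(L)$.
\item If $\Gamma$ is a state reached at height $y$ in the construction, then $\sys\Gamma(y)\geq\sys\Phi(L)$.
\item If $L$ is degenerate, then so is $\Phi(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $i$th circle of $B$ stays bare down to height $\eta_i$. By (Z1), the $i$th outgoing cycle of $\Phi(L)$ therefore has length $c_i(1+\eta_i)$. These lengths add up to $n+2\ell(\Phi(L))$, and $\sum c_i=n$. This gives (i).

Up to collapsing its chord, a reconnection identifies two points of the graph. This map is injective on fundamental groups and does not increase lengths. Together with (Z1), this gives (ii).

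For (iii) we use Proposition \ref{prop:bod}(i). If $y_1=0$, then $\Phi(L)$ has a chord of length zero with both ends on incoming cycles. If some $C_j$ has a circle of length zero, then $\sys\Phi(L)=0$ by (ii). In both cases $\Phi(L)$ is degenerate.
\end{proof}

\subsection{Unzipping}

\begin{proposition}\label{prop:bij}
The map $\Phi$ restricts to a bijection $\Rad\to\Fat$.
\end{proposition}

All our operations identify the outgoing cycles up to scale. Their labels and marked points therefore correspond bijectively throughout, and we ignore them in this subsection. We also erase bivalent vertices, except for one on each bare circle.

Let $D$ be a closed oriented metric $1$-manifold. A \emph{pinched state} over $D$ is defined like a state with positive edge lengths, but with a weaker condition on the incoming cycles. They may pass through a vertex several times, as long as no edge has both of its sides on them. A pinched state is admissible exactly when each vertex has at most one incoming corner.

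At a vertex with $k\geq2$ incoming corners, these corners divide the half-edges into $k$ blocks. Each block runs from an admissible half-edge arriving at some $z\in D$ to a different one leaving some point, which we call $\pi(z)$. Making each block into its own vertex gives a non-degenerate state over $D^\pi$.

Conversely, take a finitely supported permutation $\pi$ of $D$ and a non-degenerate state $\Gamma$ over $D^\pi$. For each cycle of $\pi$, identify the corresponding gluing points of $\Gamma$ to one vertex, with the cyclic order prescribed by $\pi$. This gives a pinched state $J_\pi\Gamma$ over $D$. The two constructions are inverse, so:
\begin{equation}\label{eq:split}
\text{every pinched state is $J_\pi\Gamma$ for a unique pair $(\pi,\Gamma)$.}
\end{equation}
The state $J_\pi\Gamma$ is admissible if and only if $\pi=1$, and $\chi(J_\pi\Gamma)=\chi(\Gamma)-\|\pi\|$.

Zipping makes sense for pinched states, if we take the tips to be the incoming corners at vertices of valence at least three. For $y<y'$, every tip receives a stem of positive length, so $Z_y^{y'}$ takes pinched states to non-degenerate states.

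Now let $L$ be the standard representative of some level data. Apply its reconnections of height $t_i$ to a non-degenerate state $\Gamma$ over $D_i$. The new edges of length zero form one tree for each non-trivial cycle of $\pi_i$. Collapsing these trees gives $J_{\pi_i}\Gamma$, since the result has the same underlying graph and the same boundary cycles. After any positive amount of zipping, the chords lie off the incoming cycles and this collapse is an equivalence. Hence
\begin{equation}\label{eq:level}
\Phi(L)=Z_0^{t_1}J_{\pi_1}\,Z_{t_1}^{t_2}J_{\pi_2}\cdots Z_{t_{s-1}}^{t_s}J_{\pi_s}\,B .
\end{equation}
In particular $\Phi(\Rad)\subset\Fat$.

\begin{lemma}\label{lem:unzip}
Let $\Gamma$ be a non-degenerate state over $D$, and let $y\geq0$.
\begin{enumerate}[(i)]
\item For each $y'>y$ there is at most one pinched state $\Gamma'$ with $Z_y^{y'}\Gamma'=\Gamma$.
\item If $\Gamma$ has an inner edge, there is exactly one $y'>y$ for which such a $\Gamma'$ exists and is not admissible.
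\end{enumerate}
\end{lemma}

\begin{proof}
We first describe how to undo one stage. On a circle of length $c$ that is not bare, list in cyclic order the inner half-edges ending on it. Say there are $k$ of them, with positions $x_1(y)\leq\dots\leq x_k(y)\leq x_1(y)+c$. Give each its own trivalent vertex, by inserting admissible edges of length zero.

For $y'>y$, unfold a segment of length $\sigma=c(y'-y)/2k$ of each of these half-edges in $\Gamma(y)$. Place the new tips at the positions $x_i$ determined by \eqref{eq:pos}. This is possible because the $a_i$ can be read off from the mean of the $x_i(y)$. By \eqref{eq:arc}, all arcs between tips now have positive length.

This can be done on all circles up to the first height $y^*$ at which some inner edge is used up. If $\Gamma$ has an inner edge then $y^*<\infty$, since every component contains an incoming cycle. Each edge that is used up at $y^*$ ends at a tip, and no other inner half-edge ends at that tip. So these edges form a disjoint union of stars. Collapsing them gives a pinched state with fewer inner edges, in which the collapsed vertices have valence at least four. For $y<y'\leq y^*$ we have thus defined a pinched state $U^{y'}\Gamma$, whose tips are exactly those just described. By construction $Z_y^{y'}U^{y'}\Gamma=\Gamma$.

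Conversely, suppose that $\Gamma=Z_y^{y'}\Gamma'$ consists of a single stage. The inner half-edges of $\Gamma$ ending on incoming cycles are then exactly the lower ends of the stems, in their cyclic order. So the number $k$ and the lengths $\sigma$ agree with those above. Each edge is at least as long as the stems it contains, so $y'\leq y^*$, and $\Gamma'=U^{y'}\Gamma$.

For (i), take two candidates and subdivide $[y,y']$ into intervals that are single stages for both. Applying the previous paragraph to these intervals, from the bottom up, shows that the candidates agree.

For existence in (ii), unzip up to $y^*$, and repeat as long as the result is admissible. The number of inner edges drops each time, while the Euler characteristic stays constant and negative. An admissible graph without inner edges has Euler characteristic zero, so we must reach a pinched state that is not admissible.

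For uniqueness, suppose that $\Gamma'$ and $\Gamma''$ are solutions at heights $y'<y''$. By (i) we have $\Gamma'=Z_{y'}^{y''}\Gamma''$, which is admissible. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bij}]
Regard $\Gamma\in\Fat$ as a state over $D_0$. By Lemma \ref{lem:unzip} and \eqref{eq:split}, we can write
\[\Gamma=Z_0^{t_1}J_{\pi_1}\Gamma_1\]
in exactly one way with $t_1>0$, $\pi_1\neq1$ and $\Gamma_1$ non-degenerate. Repeat this for $\Gamma_1$, starting at height $t_1$, and continue while inner edges remain. The Euler characteristic increases by $\|\pi_i\|\geq1$ at each step. So the process ends with $m$ bare circles, and $\sum\|\pi_i\|=h$.

Thus $\Gamma$ has exactly one expression of the form \eqref{eq:level}. By Proposition \ref{prop:bod}(ii), it has exactly one preimage in $\Rad$.
\end{proof}

\subsection{The map $\Phi$ is a homeomorphism}

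\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We must show that the inverse is continuous. Let $\Gamma_\nu\to\Gamma$ in $\Fat$, and let $L_\nu\in\Rad$ be the preimages. There are constants $b,A>0$ with $\sys\Gamma_\nu\geq b$ and $\ell(\Gamma_\nu)\leq A$ for all $\nu$.

At each height $y<y_h(L_\nu)$, some circle is not bare. By Lemma \ref{lem:props}(ii), its length $c$ satisfies $(1+y)c\geq b$. By (Z2),
\[A\geq\int_0^{y_h(L_\nu)}\frac{b\,dy}{2(1+y)}=\frac b2\log\big(1+y_h(L_\nu)\big).\]
So the heights are bounded, and every subsequence of $(L_\nu)$ has a further subsequence converging to some $L\in\fRad$. By continuity $\Phi(L)=\Gamma$. Lemma \ref{lem:props}(iii) shows that $L\in\Rad$, so $L$ is the unique preimage of $\Gamma$. Hence $L_\nu\to L$.

Piecewise rationality is part of Proposition \ref{prop:cont}. The labels, the base points and the $O_i$ do not affect the underlying metric graph, and the boundary circles are identified up to scale. So $\Phi$ commutes with relabeling, and with rotating each marked point by a given fraction of its circle.
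\end{proof}

\section{Comparing the projections to Sullivan diagrams}\label{sec:compare}

We now prove the remaining parts of Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
If all heights vanish, then $\Phi(L)=R_1\cdots R_hB=p(L)$. So $\Phi$ restricts to the cellular homeomorphism $\URad\to\SD$. Scaling deformation retracts $\fRad$ onto $\URad$ and $\bFat$ onto $\SD$, so $\Phi$ is a homotopy equivalence. The maps $L\mapsto q\Phi(s\cdot L)$ for $s\in[0,1]$ form a homotopy from $p$ to $q\circ\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
We claim that there is a $\delta>0$ such that
\begin{equation}\label{eq:small}
r(L)\leq\delta\quad\Longrightarrow\quad d(q\Phi(L),p(L))<\varepsilon .
\end{equation}
If not, there are counterexamples $L_\nu$ with $r(L_\nu)\to0$. We may assume that they lie in one cell and that their lengths converge, although their heights may be unbounded. Let $L$ have the limiting lengths and all heights zero.

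By Lemma \ref{lem:props}(i), the inner length added by each zipping tends to zero. Parts (i) and (iii) of Lemma \ref{lem:limit} then give $\Phi(L_\nu)\to R_1\cdots R_hB=p(L)$. Hence $q\Phi(L_\nu)$ and $p(L_\nu)$ both converge to $p(L)$, a contradiction.

On $\Rad$ the function $r=\ell\circ\Phi$ is continuous and positive, and its formula shows that $r(s\cdot L)=s\,r(L)$. For $t\in[0,1]$ define
\[\Psi_t(L)=\frac{r(L)}{\rho}\cdot\Phi\Big(\frac{\rho}{r(L)}\cdot L\Big),\qquad\text{where }\rho=(1-t)\,r(L)+t\delta .\]
Then $\ell\circ\Psi_t=r$. So $\Psi_t$ has a continuous inverse, given by the same formula with $\Phi^{-1}$ and $\ell$ in place of $\Phi$ and $r$. We have $\Psi_0=\Phi$. Since $p$ and $q$ are invariant under scaling, \eqref{eq:small} shows that $\Psi=\Psi_1$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv)]
Suppose that $f$ exists. Choose $L\in\Rad$ whose marks have distinct positions in $|C_0|$; this can be done in each topological type. Let $O_i$ lie on the circle of $C_h$ containing $P_1$. Move $O_i$ along this circle so that it passes $P_1$ at time $0$. This gives a path $L_t$ in $\Rad$. The position of $O_i$ in $|C_0|$ tends to that of $Q_1$ as $t\uparrow0$, and to that of $P_1$ as $t\downarrow0$.

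For small $t\neq0$, the $i$th outgoing marked point of $p(L_t)$ has a position at which there is no tip. Since $qf(L_t)=p(L_t)$, the corresponding marked point of $f(L_t)$ lies on an incoming cycle, at that same position. The graphs whose $i$th outgoing marked point lies on an incoming cycle form a closed subset of $\Fat$, and on this subset its position is a continuous function. Letting $t\to0$ from both sides shows that $P_1$ and $Q_1$ have the same position, a contradiction.
\end{proof}

\section{String diagrams}\label{sec:string}

In this section we prove Theorem \ref{thm:string}. As in \cite{DPR}, we consider connected cobordisms. Marked points are now vertices, and $G$ denotes one of the combinatorial graphs of Section \ref{sec:graphs}. A vertex is \emph{free} if it is not on an incoming cycle.

\subsection{The definition}
A \emph{string diagram} \cite[Section 2]{DPR} is a length function on some $G$, with incoming cycles of length one, together with a partition of the inner edges into images of trees. The internal vertices of the trees are free, and each free vertex is internal in exactly one tree. It must be possible to order the trees so that the leaves of each are attached to the incoming cycles or to internal vertices of earlier trees.

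Each tree $T$ must be \emph{short-branched}, in the following sense. For a half-edge $a$ at an internal vertex of $T$, let $T_a$ be the branch starting with $a$, and let $N(a)$ be the number of leaves of $T$ in it. If $T$ has $k$ leaves, its total length must be $k-1$. Moreover $\mathrm{length}(T_a)\leq N(a)$ must hold at all vertices of valence at least three in $T$. If equality holds, the branch is \emph{prunable}, and can be split off as a tree of its own.

The finite cell complex $\Str$ is glued from the polytopes of such length functions, by contracting edges of length zero and splitting off prunable branches. Each point has a representative with positive lengths and no prunable branch. We encode these data by weights on half-edges.

\begin{definition}
A \emph{weighting} of $G$ is a function $z$ from the inner half-edges to $[0,1]$ such that:
\begin{enumerate}[(W1)]
\item the weights vanish at vertices of incoming cycles, and sum to $1$ at each free vertex;
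\item $\lambda_z(e):=1-z(a)-z(\bar a)\geq0$ for each inner edge $e=\{a,\bar a\}$;
\item no closed path without backtracking leaves each of its vertices along a half-edge of positive weight.
\end{enumerate}
We write $W(G)$ for the compact polyhedron of weightings.
\end{definition}

It is enough to impose (W3) for embedded cycles.

\begin{lemma}\label{lem:weights}\
\begin{enumerate}[(i)]
\item The map $z\mapsto\lambda_z$ is injective, and the zeros of $\lambda_z$ form a forest with admissible collapse.
\item If $e$ is an inner non-loop edge and $G/e$ is admissible, then restricting weights is a homeomorphism $\{z\in W(G)\mid\lambda_z(e)=0\}\to W(G/e)$.
\item The space $W(G)$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $\lambda_z=\lambda_{z'}$, and put $u=z-z'$. Then $u(\bar a)=-u(a)$. If $u(a)>0$, then $\bar a$ lies at a free vertex, where $u$ sums to zero, so another half-edge there has $u>0$. Continuing in this way produces a path violating (W3). Hence $u=0$.

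An inner edge of length zero carries total weight one. An embedded inner path with both ends on incoming cycles has more edges than free vertices, so it cannot have length zero. On an embedded cycle of length zero through free vertices, all the weight of these vertices lies on the cycle. The forward weights then all equal some $w$, and the backward weights equal $1-w$. This violates (W3) in one of the two directions.

(ii) Let $a$ lie at $v$ and $\bar a$ at $v'$. If $v'$ is on an incoming cycle, then $\lambda_z(e)=0$ means that $z(a)=1$ and all other weights at $v$ vanish, and the claim is clear. Otherwise, the inverse takes $z(a)$ to be the total weight of the other half-edges at $v'$, and symmetrically for $z(\bar a)$. A path as in (W3) descends to $G/e$. Such a path also lifts from $G/e$, since $z(a)\geq z(b)$ for every half-edge $b\neq\bar a$ at $v'$, and symmetrically.

(iii) We use induction on the number of free vertices. If there are none, $W(G)$ is a point. Otherwise, choose an edge $e=\{a,\bar a\}$ from a free vertex $v$ to an incoming cycle, with $a$ at $v$. Move the weights at $v$ linearly until they are concentrated on $a$. This preserves (W2), since $z(\bar a)=0$ and the other weights do not increase. It preserves (W3), since $a$ leads to a vertex where all weights vanish. So $W(G)$ deformation retracts onto the subspace $\lambda_z(e)=0$. By (ii) this is $W(G/e)$, which is contractible by induction.
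\end{proof}

Let $M(G)$ be the convex set of non-degenerate length functions on $G$. Let $X(G)\subset M(G)$ consist of those whose inner lengths are $\lambda_z$ for some weighting $z$. It is the product of $W(G)$ with the simplices of admissible lengths, so it is contractible. By Lemma \ref{lem:weights}(ii), there is a subspace $X\subset\Fat$ whose preimage in each $M(G)$ is $X(G)$.

\begin{lemma}\label{lem:embed}
Forgetting the trees is a homeomorphism $\Str\to X$.
\end{lemma}

\begin{proof}
Given a string diagram, set
\[z(a)=N(a)-\mathrm{length}(T_a)\]
if $a$ is a half-edge of a tree $T$ at an internal vertex of $T$, and $z(a)=0$ otherwise. These numbers are non-negative also at bivalent vertices of $T$. Indeed, such a branch either contains all but one of the leaves, or lies in a branch at a vertex of higher valence with the same leaves.

If $T$ has $k$ leaves, the weights at each of its internal vertices sum to $k-(k-1)=1$. For an edge $e$ of $T$ with two internal ends, the two branches overlap in $e$, so $z(a)+z(\bar a)=1-\mathrm{length}(e)$. The same formula holds directly for the other edges. A half-edge of positive weight leads to the same tree, to an earlier tree, or to an incoming cycle, which gives (W3). So $z$ is a weighting, $\lambda_z$ is the given length function, and we have a continuous map $\Str\to X$.

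Conversely, let $z$ be a weighting with $\lambda_z>0$. No weight equals $1$, so each free vertex has at least two positive half-edges. By (W3), the free vertices and the edges with two positive halves form a forest. Add to each component of this forest, as edges ending in leaves, the other edges which leave it along a positive half-edge. Let each edge with two vanishing weights be a tree by itself. By (W3), these trees can be ordered as required.

Summing the formula for $\lambda_z$ over a tree with $k$ leaves gives total length $k-1$. Summing it over a branch gives $\mathrm{length}(T_a)=N(a)-z(a)<N(a)$. So we have a string diagram without prunable branches, and $\Str\to X$ is onto.

In any string diagram with positive lengths and no prunable branch, the half-edges of a tree at its internal vertices have positive weight. Its trees are therefore the ones just constructed from $z$, and $z$ is determined by the lengths, by Lemma \ref{lem:weights}(i). So $\Str\to X$ is injective. It is a homeomorphism because $\Str$ is compact and $X$ is Hausdorff.
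\end{proof}

\subsection{The inclusion is a homotopy equivalence}

\begin{proof}[Proof of Theorem \ref{thm:string}]
Let $\partial M(G)$ consist of the length functions in $M(G)$ with a zero, and put $\partial X(G)=X(G)\cap\partial M(G)$. The space $\partial M(G)$ is the union of the faces $M(G/F)$, for $F$ a non-empty forest with admissible collapse. An intersection of such faces is empty or is again such a face. The face $M(G/F)$ is convex, and meets $X(G)$ in the contractible space $X(G/F)$. All of these are closed subpolyhedra. By the gluing lemma for homotopy equivalences, $\partial X(G)\to\partial M(G)$ is a homotopy equivalence. So is $X(G)\to M(G)$, as both spaces are contractible.

Let $\Fat_k\subset\Fat$ consist of the classes whose representative with positive lengths has at most $k$ edges. Since the graphs have no automorphisms, $\Fat_k$ is obtained from $\Fat_{k-1}$ by attaching $M(G)$ along $\partial M(G)$, for each $G$ with $k$ edges. In the same way, $X\cap\Fat_k$ is obtained from $X\cap\Fat_{k-1}$ by attaching $X(G)$ along $\partial X(G)$. The gluing lemma and induction on $k$ show that $X\to\Fat$ is a homotopy equivalence. By Lemma \ref{lem:embed} and Theorem \ref{thm:main}(i), we get $\Str\simeq\Fat\cong\Rad$, which is a model for moduli space by \cite{Bod}.

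Finally, every Sullivan diagram is $p(L)$ for some $L$. Giving its chords length one produces a string diagram. So $q\colon\Str\to\SD$ is a continuous surjection of compact Hausdorff spaces, and hence a quotient map.
\end{proof}

\end{document}
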